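# Exact law, variance and large deviations of the energy of the Brownian taut string

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lifshits and Setterqvist proved a law of large numbers for the least energy of a function staying within distance $r$ of a Wiener path. The value of the limit and a central limit theorem with unevaluated variance have since been obtained. We show that the model is exactly solvable: the derivative of the taut string has a branching structure, and its Laplace functional solves an explicit Riccati equation. We deduce the asymptotic variance in closed form, a Berry–Esseen bound, the exact rate of $L_q$-convergence in the Lifshits–Setterqvist theorem, and a full large deviation principle.

## 1. Introduction

Let $W$ be a standard Wiener process. Consider the minimum of $(\int_0^T h'^2)^{1/2}$ over absolutely continuous $h$ with $|h-W|\le r$ on $[0,T]$. We denote it by

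- $I_W(T,r)$ under the condition $h(0)=0$;
- $I_W^0(T,r)$ under the conditions $h(0)=0$, $h(T)=W(T)$;
- $I_W^f(T,r)$ when both ends are free.

Throughout, $I(T,r)$ is any of these three quantities, and $\mathcal E_T=I(T,\frac12)^2$. We write $\mathcal E_T^f$ in the free case. By scaling,
$$I(T,r)^2\overset d=\mathcal E_{T/(4r^2)}.\tag{1}$$

### Previous results

Lifshits and Setterqvist [LS] proved that $rT^{-1/2}I_W$ and $rT^{-1/2}I_W^0$ tend to an unknown constant $\mathcal C$. The convergence holds in every $L_q$ as $r/\sqrt T\to0$, and almost surely for fixed $r$. They also showed that $I_W$ and $I^0_W$ have variance at most $1$.

Schertzer [S] decomposed the string into independent blocks and proved a central limit theorem for $(I_W^0)^2$ and other additive functionals. The variance there is expressed through moments of a block whose law was not determined, and no rate is given.

Lifshits and Podchishchailov [LP] found the limiting occupation density of the derivative of the string. In particular they proved that $\mathcal C=\pi/\sqrt{24}$.

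To my knowledge these are the best results available. The following three theorems are new, except for the value of $\mathcal C$ and the bare fact of asymptotic normality.

### New results

Put
$$m=\frac{\pi^2}6,\qquad \boxed{\ \sigma^2=\frac{5\pi^2}{3}-\frac{2\pi^2}{3}\log(2\pi)+2\zeta(3)+4\zeta'(2)=3.0105\ldots\ }$$

**Theorem 1 (fluctuations).** There are constants $c,C>0$ such that the following hold as $r/\sqrt T\to0$.

(a) The $j$-th cumulant of $I(T,r)^2$ equals
$$\Lambda^{(j)}(0)\,\frac{T}{4r^2}+b_j+O(e^{-cT/r^2}).$$
Here $\Lambda$ is defined in Theorem 2, and $b_j$ depends only on $j$ and the end conditions. Moreover $\Lambda'(0)=m$ and $\Lambda''(0)=\sigma^2$.

(b) With $\Phi$ the standard normal distribution function,
$$\sup_x\left|\mathbb P\left(\frac{I(T,r)^2-\mathcal C^2T/r^2}{\sigma\sqrt T/(2r)}\le x\right)-\Phi(x)\right|\le\frac{Cr}{\sqrt T}.$$

(c) The variable $I(T,r)-\mathcal C\sqrt T/r$ converges, in law and with all moments, to a centred normal variable $G$ of variance $3\sigma^2/(2\pi^2)=0.4575\ldots$. In particular, for every $q>0$,
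$$\Big\|\frac r{\sqrt T}I(T,r)-\mathcal C\Big\|_q\sim\|G\|_q\,\frac r{\sqrt T}.$$

For $s>-\pi^2/2$, with $z=\sqrt{s/2}$, define the real analytic functions
$$V(s)=\tfrac12\tanh z\,\Big(\frac1z-\tanh z\Big),\qquad p(s)=\tfrac12\coth z\,\Big(\coth z-\frac1z\Big).$$
Let $s_*=2z_*^2=2.878\ldots$, where $z_*>0$ solves $z\tanh z=1$. For $-\pi^2/2<\lambda<s_*$ put
$$\kappa(\lambda)=\sup_{0\ne f\in H^1(0,\infty)}\frac{\int_0^\infty V(\lambda+x^2/2)f(x)^2\,dx}{\int_0^\infty f'(x)^2/p(\lambda+x^2/2)\,dx}.$$

**Theorem 2 (large deviations).** The function $\kappa$ is a decreasing bijection onto $(0,\infty)$. For every $\theta<1/2$,
$$\lim_{T\to\infty}\frac1T\log\mathbb Ee^{\theta\mathcal E_T}=\Lambda(\theta):=\kappa^{-1}(1-2\theta).$$
The variables $\mathcal E_T/T$ satisfy the large deviation principle on $[0,\infty)$ with speed $T$ and rate function $J(x)=\sup_{\theta<1/2}(\theta x-\Lambda(\theta))$. Furthermore,
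$$J(x)=\frac{\pi^2}2-(1+o(1))\Big(\frac{4\pi^2}3\Big)^{3/4}x^{1/4}\quad(x\to0),\qquad J(x)=\frac x2-s_*+o(1)\quad(x\to\infty).$$

With $k=\sqrt{2s}$, define
$$\beta(s)=\frac{k\cosh k-\sinh k}{k\sinh^2k},\qquad\alpha(s)=1-2\beta(s)\cosh k,\qquad R(s,y)=\beta(s)(1+y^2)+\alpha(s)y.$$

**Theorem 3 (exact law).** For $\theta<1/2$ and $\lambda>\Lambda(\theta)$,
$$\int_0^\infty e^{-\lambda T}\,\mathbb Ee^{\theta\mathcal E_T^f}\,dT=\frac{\tanh^2\sqrt{\lambda/2}}{\lambda}\cdot\frac{1+Y(0)}{1-Y(0)},$$
where $Y$ is the minimal positive solution on $[0,\infty)$ of
$$-Y'(u)=R\big(\lambda+(1-2\theta)u^2/2,\ Y(u)\big).$$

All three theorems rest on Theorem 7 below, which determines the law of the whole occupation measure of the derivative over one of Schertzer's blocks.

The method is to decompose $W(t)-ut$ at its Neveu–Pitman extrema and let $u$ vary. The decomposition for $u=0$ is from [S]. Varying the drift was used for first moments in [LP], and is familiar from Groeneboom's work on the concave majorant [G]. The new steps are a branching property in $u$ and a comparison with affine test functions, which turns that property into a differential equation.

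## 2. Slopes and branching

Let $w$ be continuous. A function $h$ is *admissible* if it is absolutely continuous, has locally finite energy $\int h'^2$, and satisfies $|h-w|\le\frac12$. It is *taut* on a compact interval if it has least energy among admissible functions with the same end values. Restrictions of taut functions are taut. By strict convexity, two taut functions that agree at two points agree between them.

Put $w^u(t)=w(t)-ut$. An interval $[a,b]$ is a *$u$-ascent* if

- $w^u(a)<w^u(t)<w^u(b)$ for $a<t<b$;
- $w^u(b)-w^u(a)>1$;
- $w^u(s)-w^u(t)<1$ for $a\le s\le t\le b$.

A *$u$-descent* is defined in the same way with $-w^u$ in place of $w^u$. Both are called *slopes*. The next two lemmas are variants of arguments in [S].

**Lemma 4.** On a $u$-ascent $[a,b]$ there is a unique taut function $h$ with $h(a)=w(a)+\frac12$ and $h(b)=w(b)-\frac12$. It minimizes $\int(h'-u)^2$ among all admissible functions, and $h'\ge u$ a.e. The symmetric statement, with $h'\le u$, holds on a $u$-descent.

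*Proof.* For fixed end values, $\int h'^2$ and $\int(h'-u)^2$ differ by a constant. So we may assume $u=0$.

Put $y_-=w(a)+\frac12$ and $y_+=w(b)-\frac12$, so that $y_-<y_+$. Truncating an admissible function to $[y_-,y_+]$ preserves admissibility, does not increase energy, and produces the required end values. Smooth admissible functions exist. Hence the strictly convex problem with these end values has a unique solution $h$. It takes values in $[y_-,y_+]$ and minimizes energy among all admissible functions.

Suppose that $h(s)>y>h(t)$ with $s<t$. Replacing $h$ by $y$ on the component of $\{h>y\}$ containing $s$ lowers the energy, so it must destroy admissibility. Thus $w(s')-\frac12>y$ for some $s'$ in that component. Likewise $w(t')+\frac12<y$ for some $t'$ in the component of $\{h<y\}$ containing $t$. Then $s'<t'$ and $w(s')-w(t')>1$, a contradiction. ∎

We call this function the *string of the slope*.

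**Lemma 5.** Given consecutive alternating $u$-slopes, the concatenation $\bar h$ of their strings is taut. Every admissible function meets $\bar h$ on each slope. Consequently, any taut function agrees with $\bar h$ from the end of the first slope to the start of the last one.

*Proof.* The concatenation is continuous and minimizes $\int(h'-u)^2$ by Lemma 4. On each slope it passes from one side of the tube to the other, so the intermediate value theorem applies. ∎

### Known facts about Brownian slopes

Fix $u\ge0$ and put $\tau_0=0$. For odd $i$, let $\tau_i$ be the first time after $\tau_{i-1}$ at which $W^u$ exceeds its minimum since $\tau_{i-1}$ by $1$. Let $t_i$ be the time of that minimum. For even $i$, make the same definition with $-W^u$. Almost surely, $[t_1,t_2],[t_2,t_3],\dots$ are alternately $u$-ascents and $u$-descents.

Write
$$A(s)=k\coth k,\qquad B(s)=k/\sinh k,\qquad k=\sqrt{2s}.$$
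We use the following result of Neveu and Pitman [NP] for $u=0$ and of Faggionato [F, Lemma 1 and Proposition 1] for $u\neq0$.

*The increment paths on $[0,t_1],[t_1,\tau_1],[\tau_1,t_2],[t_2,\tau_2],\dots$ are independent. The ascents are identically distributed, and so are the descents. The duration $\ell$ and height $1+\Delta$ of an ascent of $W^u$ satisfy*
$$\mathbb E[e^{-\lambda\ell};\Delta\in dx]=e^uB(s)\,e^{-x(A(s)+u)}\,dx,\qquad x>0,\quad s=\lambda+u^2/2>0.\tag{2}$$

By Landau's theorem, the Laplace transform of a positive measure is singular at its abscissa of convergence. Applied conditionally on $\Delta$, this extends (2) to $s>-\pi^2/2$.

### The branching property

Let $\mu_u$ be the occupation measure of the derivative of the string $h$ of the first $u$-ascent:
$$\langle\mu_u,\psi\rangle=\int_{t_1}^{t_2}\psi(h'(t))\,dt.$$
It is carried by $[u,\infty)$, has mass $\ell$, and satisfies $\int(x-u)\,\mu_u(dx)=\Delta$.

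**Lemma 6.** For $0\le u<v$,
$$\mu_u=\nu+\sum_{i=1}^{N}\mu_v^{(i)}.\tag{3}$$
Here $\nu$ is carried by $[u,v]$, and the $\mu_v^{(i)}$ are independent copies of $\mu_v$, independent of $(\nu,N)$. The event $\{N\ge1\}$ equals $\{\mu_u(v,\infty)>0\}$ and has positive probability. The measure $\mu_u$ has bounded support almost surely.

*Proof.* Extend $W$ by $W(t)=-2t$ on $[-1,0]$. For each $u\ge0$, the interval $[-1,t_1]$ is then a $u$-descent. So $[-1,\infty)$ is partitioned into alternating $u$-slopes, which we call the *$u$-chain*.

The concatenated strings of the $u$-chain and the $v$-chain start at the same point. By Lemma 5 they are taut and meet at arbitrarily late times. Hence they are the same function $h$.

We have $h'\le u$ on descents of the $u$-chain and $h'\ge v$ on ascents of the $v$-chain, so such intervals have disjoint interiors. Therefore every descent of the $u$-chain lies in a descent of the $v$-chain. Likewise every ascent of the $v$-chain lies in an ascent of the $u$-chain.

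Next, no $u$-descent $[a,b]$ can overlap a $u$-ascent $[c,d]$. Neither contains the other, by the second and third defining conditions. If $c<a<d<b$, the first condition gives both $W^u(a)<W^u(d)$ and $W^u(a)>W^u(d)$. The remaining case is symmetric. Thus the descents of the $u$-chain are exactly the maximal $u$-descents. Their positions inside a descent of the $v$-chain are therefore determined by the increments of $W$ on that descent. The same is true of $h'$ there.

The first descent of the $u$-chain begins at $-1$. Define $N$ so that the second one lies in the $(N+1)$-th descent of the $v$-chain. The gap between them is the first $u$-ascent. It consists of the first $N$ ascents of the $v$-chain and of parts of its first $N+1$ descents. On the latter parts $u\le h'\le v$; let $\nu$ be the occupation measure of $h'$ on them. The pair $(\nu,N)$ is a function of the increment paths of the descents of the $v$-chain, so it is independent of the ascents. This proves (3).

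Since $\int(h'-v)>0$ on a $v$-ascent, $\{N\ge1\}=\{\mu_u(v,\infty)>0\}$. This event has positive probability, because some ascent of the $u$-chain contains an ascent of the $v$-chain, and the former are identically distributed. Finally, by uniform continuity of $W$, a compact interval contains no $v$-ascent once $v$ is large. Thus $N=0$ for all large integers $v$. ∎

## 3. The Riccati equation

For continuous $\psi:[0,\infty)\to\mathbb R$, put
$$Y_\psi(u)=e^{-u}\,\mathbb Ee^{-\langle\mu_u,\psi\rangle}\in(0,\infty],\qquad s(u)=\frac{u^2}2+\psi(u).$$
Consider the equation
$$-y'(u)=R(s(u),y(u)).\tag{4}$$
A *supersolution* is a $C^1$ function satisfying (4) with $\ge$ in place of $=$.

**Theorem 7.** Suppose that $s>-\pi^2/2$ on $[u,\infty)$.

(a) Every positive supersolution $y$ on $[u,\infty)$ satisfies $Y_\psi(u)\le y(u)$.

(b) If $Y_\psi(u)<\infty$, then $Y_\psi$ is finite and solves (4) on $[u,\infty)$.

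Thus $Y_\psi$ is the minimal positive solution of (4) on $[u,\infty)$ if a positive solution exists, and $Y_\psi(u)=\infty$ otherwise.

*Proof.* **Step 1: affine functions.** A dot denotes $d/ds$. Direct differentiation gives
$$\dot B=-\beta,\qquad\dot A=1-\beta\cosh k,\qquad A\dot A-B\dot B=1.$$
Also $\beta>0$, since $1/B=\prod_{n\ge1}(1+2s/(n\pi)^2)$.

If $\psi$ is affine, then $\langle\mu_u,\psi\rangle=\psi(u)\ell+\psi'\Delta$. So (2) gives
$$Y_\psi(u)=\frac{B(s(u))}{A(s(u))+s'(u)}\tag{5}$$
wherever $s(u)>-\pi^2/2$ and the denominator is positive. For a given value $\psi(u)$, the choice of $\psi'$ makes (5) any prescribed positive number. Differentiating (5), and using $s''=1$ and $s'=B/Y-A$, we get
$$Y'=\dot B-\Big(\dot A+\frac{A\dot B}B\Big)Y+\frac{A\dot A-1}{B}Y^2=-R(s,Y).$$

**Step 2: comparison.** By (3),
$$e^uY_\psi(u)=\mathbb E\Big[e^{-\langle\nu,\psi\rangle}\big(e^vY_\psi(v)\big)^N\Big].\tag{6}$$
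Hence, if $\psi\le\chi$ on $[u,v]$ and $Y_\psi(v)=Y_\chi(v)$, then $Y_\psi(u)\ge Y_\chi(u)$.

**Step 3: local identification.** *Suppose $s>-\pi^2/2$ on $[u,v]$. If $y$ is a positive solution of (4) on $[u,v]$ and $y(v)=Y_\psi(v)$, then $y(u)=Y_\psi(u)$.*

Fix a compact neighbourhood $K\subset(0,\infty)$ of $y([u,v])$. Suppose $x\in(u,v]$ and $z:=Y_\psi(x)\in K$. For small $\delta>0$, use (5) to choose affine functions $\chi_\pm$ with
$$\chi_\pm(x)=\psi(x)\pm\delta,\qquad Y_{\chi_\pm}(x)=z.$$
Uniformly in $x$, $z$ and small $\delta$, their derivatives are bounded and the denominators in (5) are bounded away from zero. So for $\varepsilon\le\varepsilon(\delta)$ with $x-\varepsilon\ge u$, we have $\chi_-\le\psi\le\chi_+$ on $[x-\varepsilon,x]$, and Step 1 gives
$$Y_{\chi_\pm}(x-\varepsilon)=z+\varepsilon R(s(x)\pm\delta,z)+O(\varepsilon^2).$$
By Step 2, $Y_\psi(x-\varepsilon)$ lies between these two numbers. As $\delta$ is arbitrary,
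$$Y_\psi(x-\varepsilon)=Y_\psi(x)+\varepsilon R(s(x),Y_\psi(x))+o(\varepsilon),$$
uniformly over those $x$ for which $Y_\psi(x)\in K$. The solution $y$ satisfies the same relation.

Take $\varepsilon=(v-u)/n$ and $e_j=|Y_\psi-y|(v-j\varepsilon)$. Then $e_0=0$, and $e_{j+1}\le(1+C\varepsilon)e_j+o(\varepsilon)$ as long as $Y_\psi(v-j\varepsilon)\in K$. By induction, for large $n$ these values stay in $K$ and $\max_{j\le n}e_j=o(1)$. This proves the claim.

**Step 4: proof of (a).** Fix $v>u$. The solution of (4) run backwards from $(v,y(v))$ stays at or below $y$. It stays positive because $R(s,0)>0$. So it exists on $[u,v]$.

Let $\tilde\psi$ be continuous, equal to $\psi$ on $[0,v]$, and affine on $[v,\infty)$, with $Y_{\tilde\psi}(v)=y(v)$. By Step 3,
$$y(u)\ge Y_{\tilde\psi}(u)\ge e^{-u}\,\mathbb E\big[e^{-\langle\mu_u,\psi\rangle};\ \mu_u(v,\infty)=0\big].$$
Let $v\to\infty$ and use the bounded support of $\mu_u$.

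**Step 5: proof of (b).** Fix $v>u$ and let $M=\max_{[u,v]}|\psi|$. If $x\in(u,v]$ and $e^xY_\psi(x)\ge1$, then (6) for the pair $u<x$ gives
$$e^uY_\psi(u)\ge e^xY_\psi(x)\,\mathbb E[e^{-M\ell};\ \mu_u(v,\infty)>0].$$
The last expectation is positive, so $Y_\psi$ is bounded on $[u,v]$. The backward solution from $(v,Y_\psi(v))$ is positive, and by Step 3 it equals $Y_\psi$ as long as it exists. Hence it cannot blow up on $[u,v]$. ∎

## 4. The function $\Lambda$

From now on, $\ell$ and $\xi$ are the duration and the energy of the string of a $0$-ascent of the chain. Put
$$F(\theta,\lambda)=\mathbb Ee^{\theta\xi-\lambda\ell}.$$
By (2), $F(0,\lambda)=1/\cosh\sqrt{2\lambda}$ for $\lambda>-\pi^2/8$. In particular $\mathbb E\ell=1$.

**Proposition 8.** For each $\theta<1/2$ there is a unique $\Lambda(\theta)$ with $F(\theta,\Lambda(\theta))=1$, and $F$ is finite near $(\theta,\Lambda(\theta))$. The function $\Lambda$ is an analytic, convex, increasing bijection from $(-\infty,\frac12)$ onto $(-\pi^2/2,s_*)$. It satisfies $\kappa(\Lambda(\theta))=1-2\theta$, and
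$$\Lambda'(\theta)\to\infty\quad(\theta\uparrow\tfrac12),\qquad\Lambda(\theta)+\frac{\pi^2}2\sim\pi^2(4|\theta|)^{-1/3}\quad(\theta\to-\infty).\tag{7}$$

*Proof.* **Coefficients.** We have $A-B=k\tanh(k/2)$ and $A+B=k\coth(k/2)$. Differentiating these and their partial fraction expansions in $s$ gives
$$V=\beta+\frac\alpha2=-\frac12+\sum_{n=1,3,\dots}\frac{8n^2\pi^2}{(2s+n^2\pi^2)^2},\qquad p=\beta-\frac\alpha2=\frac12-\sum_{n=2,4,\dots}\frac{8n^2\pi^2}{(2s+n^2\pi^2)^2}.$$
So on $(-\pi^2/2,\infty)$ the function $p$ increases from $0$ to $\frac12$, and
$$\dot V<0,\qquad V(s_*)=0,\qquad V(s)=2\pi^2(s+\pi^2/2)^{-2}+O(1).\tag{8}$$

Let $\theta<1/2$, $\lambda>-\pi^2/2$ and $a=\sqrt{1-2\theta}$. Take $\psi(u)=\lambda-\theta u^2$ and $Y=Y_\psi$. Then $s(u)=\lambda+a^2u^2/2$ and $F(\theta,\lambda)=Y(0)$. Since $R(s,1)=2V(s)$, Theorem 7(a) gives
$$Y(u)\le1\quad\text{whenever }s(u)\ge s_*.\tag{9}$$
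As $s\to\infty$, we have $\beta=O(e^{-k})$ and $\alpha\to-1$. So every positive constant is eventually a supersolution, and $Y(u)\to0$ as $u\to\infty$.

If $F(\theta,\lambda)<\infty$, put $Z(x)=\frac{1-Y(x/a)}{1+Y(x/a)}$. Then (4) becomes
$$aZ'=V+pZ^2,\qquad|Z|<1,\qquad Z(\infty)=1.\tag{10}$$
Here and for the rest of this proof, the coefficients are evaluated at $\lambda+x^2/2$. In particular,
$$\int_0^{x_0}V\,dx\le2a\quad\text{for all }x_0>0.\tag{11}$$

**Existence of the root.** The set $\{\theta<1/2,\ \lambda>-\pi^2/2,\ F<\infty\}$ is open. Indeed, by (9) there is $u_0$ such that $Y(u_0)\le1$ for all nearby parameters. Being a finite Laplace transform, $Y(u_0)$ is analytic in them. By Theorem 7, $F<\infty$ exactly when the backward solution from $(u_0,Y(u_0))$ extends to $u=0$, and this is an open condition. The same argument shows that $Y(u)$ is jointly smooth in $(u,\theta,\lambda)$ on this set.

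By (9), $F(\theta,s_*)\le1$. By (8) and (11), $F(\theta,\lambda)=\infty$ for $\lambda$ close to $-\pi^2/2$. So $F(\theta,\cdot)$ is finite exactly on an open half-line. It is continuous and strictly decreasing there, and by monotone convergence it tends to $\infty$ at the left endpoint. This gives a unique root $\Lambda(\theta)\in(-\pi^2/2,s_*]$.

By the implicit function theorem, $\Lambda$ is analytic with $\Lambda'>0$. Hence $\Lambda<s_*$. It is convex because $\{F\le1\}$ is convex.

**Variational formula.** From here on take $\lambda=\Lambda(\theta)$, so that $Z(0)=0$. For $f\in H^1(0,\infty)$, integration by parts and (10) give
$$\int_0^\infty\Big(\frac{a^2f'^2}p-Vf^2\Big)dx=\int_0^\infty\frac{(af'+pZf)^2}p\,dx\ge0.$$
Equality holds for $f(x)=\exp(-a^{-1}\int_0^xpZ)$, which is in $H^1$ because $pZ\to\frac12$. Thus $\kappa(\lambda)=a^2$.

**The limit $\theta\uparrow1/2$.** Now $a\to0$, so (11) forces $\delta:=s_*-\lambda\to0$. By (8), $V\le C\delta$ for all $x$, and $V\le-c\delta$ for $x\ge\rho:=2\sqrt\delta$.

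Put $l=2C\rho/c$. For $x\le\rho\le y\le\rho+l$ we have $f(x)^2\le2f(y)^2+2(\rho+l)\int f'^2$. Integrating in $x$ and averaging in $y$ gives
$$\int_0^\rho f^2\le\frac cC\int_\rho^\infty f^2+2\rho(\rho+l)\int_0^\infty f'^2.$$
Hence $\int Vf^2\le C'\delta^2\int f'^2/p$, and so $a^2\le C'\delta^2$. That is, $s_*-\Lambda(\theta)\ge c'\sqrt{1-2\theta}$. Since $\Lambda\to s_*$ and $\Lambda$ is convex, $\Lambda'\to\infty$.

**The limit $\theta\to-\infty$.** On $x\ge1$, the function $y(x)=a^{-1}\int_x^\infty(2\beta+\alpha^+)$ is $O(1/a)$, uniformly in $\lambda\in(-\pi^2/2,s_*)$. For large $a$ it is at most $1$, so $-ay'\ge R(s,y)$. Theorem 7(a) now gives $Z(1)\to1$.

Integrating (10) over $[0,1]$ yields $a\sim\int_0^1V\,dx$. So $\eta:=\lambda+\pi^2/2\to0$, and by (8)
$$a\sim\int_0^\infty\frac{2\pi^2\,dx}{(\eta+x^2/2)^2}=\frac{\pi^3}{\sqrt2}\,\eta^{-3/2}.$$
Since $a^2\sim2|\theta|$, this completes the proof of (7). ∎

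## 5. The variance

**Proposition 9.** $\Lambda'(0)=m$ and $\Lambda''(0)=\sigma^2$.

*Proof.* In this section all integrals without limits are over $(0,\infty)$, and
$$c=\coth u,\quad q=\sinh^{-2}u,\quad L=c-\frac1u,\quad w=u^2q,\quad g=u(c-1),\quad\varphi=u^2-m,\quad d=\frac\varphi u.$$
We use the identities
$$c^2=1+q,\quad q'=-2qc,\quad q''=4q+6q^2,\quad L'=u^{-2}-q,\quad w'=-2Lw,\quad g''=2uqL=-2q-uq'.$$

**Moment equations.** Let $M(u)$ and $K(u)$ be the mean and variance of $\langle\mu_u,\varphi\rangle$. Take $\psi=\varepsilon\varphi$ with $|\varepsilon|$ small. By (9), $\mathbb Ee^{\pm\varepsilon\langle\mu_u,\varphi\rangle}\le e^u$ for large $u$. Hence $M=O(u)$ and $K=O(u^2)$ at infinity.

For $y=-\log Y_\psi$, equation (4) reads
$$y'=1+2\beta\,(\cosh y-\cosh k),\qquad\beta=L(k)/\sinh k.$$
For $u>0$,
$$y=u+\varepsilon M-\tfrac12\varepsilon^2K+O(\varepsilon^3),\qquad k=u+\varepsilon d-\frac{\varepsilon^2d^2}{2u}+O(\varepsilon^3).$$
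By the smoothness proved in Section 4, we may compare coefficients of $\varepsilon$ and $\varepsilon^2$:
$$M'=2L(M-d),\tag{12}$$
$$-\tfrac12K'=L\,(d^2/u-K)+Lc\,(M^2-d^2)+2(L'-Lc)\,d\,(M-d).\tag{13}$$

Equation (12) says that $(wM)'=-g''\varphi$. Thus
$$D:=wM=\int_u^\infty g''\varphi=-g'\varphi+2ug+2\int_u^\infty g.\tag{14}$$
Since $g'(0)=-1$ and $\int g=\pi^2/12$, we get $D(0)=0$. So $\mathbb E(\xi-m\ell)=M(0)=0$. Differentiating $F(\theta,\Lambda(\theta))=1$ twice at $0$ now gives $\Lambda'(0)=m$ and $\Lambda''(0)=K(0)$.

**Reduction to elementary integrals.** Since $L(c+1/u)=1-L'$, equation (13) says that
$$-(wK)'=\frac{2Lc}wD^2+\frac{4(L'-Lc)}uD\varphi+2q(1-3L')\varphi^2.$$
The function $\Pi=(\sinh u\cosh u-u)/u^2$ satisfies
$$\Pi'=\frac{2Lc}w,\qquad2\Pi g''+\frac{4(L'-Lc)}u=4(u^{-3}-qc)=-2L''.$$
Integrating the term $\Pi'D^2$ by parts therefore gives
$$K(0)=\int\big[-2L''\varphi D+2q(1-3L')\varphi^2\big].$$
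Now write $L''\varphi=(L'\varphi-2uL)'+2L$ and integrate by parts again. In the resulting term $-4\int LD$, insert (14) and use $\int_0^uL=\log(\sinh u/u)$. All boundary terms vanish, and
$$K(0)=\int G_1\varphi^2+4\int G_2\varphi-8\int uLg-8\int g\log\frac{\sinh u}u,\tag{15}$$
where
$$G_1=2q(1-3L')-2L'g''=2q+2q^2-u(q^2)'+2(q/u)',$$
$$G_2=L(ug''+g')=2u^2(q+q^2)+\tfrac52uq'+4q-(1+1/u)(c-1).$$

**Evaluation.** For large $z$,
$$S_z:=\int u^zq=2^{1-z}\Gamma(z+1)\zeta(z),\qquad U_z:=\int u^zq^2=\frac{z(z-1)S_{z-2}-4S_z}6,$$
and $\int u^z(c-1)=S_{z+1}/(z+1)$. Consequently
$$\int u^zG_1=2S_z+(z+3)U_z-2zS_{z-2},$$
$$\int u^zG_2=2(S_{z+2}+U_{z+2})+\frac{3-5z}2S_z-\frac{S_{z+1}}{z+1}-\frac{S_z}z.$$
The functions $G_1,G_2$ are bounded near $0$, so these two formulas extend analytically to $\operatorname{Re}z>-1$.

The continued value $S_{-2}$ is finite, and
$$S_0=-1,\quad S_2=m,\quad S_3=\tfrac32\zeta(3),\quad S_4=\tfrac65m^2,$$
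$$U_0=\tfrac23,\quad U_2=-\tfrac{1+2m}3,\quad U_4=2m-\tfrac45m^2.$$
Let $\gamma_E$ be Euler's constant. From $\zeta'(0)=-\frac12\log2\pi$ and $\zeta(1+z)=1/z+\gamma_E+O(z)$, we get $S_{z+1}/(z+1)+S_z/z\to\gamma_E-\log2\pi$ as $z\to0$. Hence
$$\int G_1=0,\qquad\int u^2G_1=\frac{7-4m}3,\qquad\int u^4G_1=6m-\frac{16}5m^2,$$
$$\int G_2=\frac{2m}3-\frac{13}6+\log2\pi-\gamma_E,\qquad\int u^2G_2=\frac45m^2-\frac{\zeta(3)}2.$$
Next, $uLg=u^2q-(u^2+u)(c-1)$, so $\int uLg=(m-\zeta(3))/2$.

For the last integral put $x=2u$. Then $g=x/(e^x-1)$ and $\log(\sinh u/u)=x/2+\log(1-e^{-x})-\log x$. The three terms contribute, respectively,
$$\tfrac12\zeta(3),\qquad-\tfrac14\int\log^2(1-e^{-x})\,dx=-\tfrac12\zeta(3),\qquad-\tfrac12(\Gamma\zeta)'(2)=-\tfrac12\big[(1-\gamma_E)m+\zeta'(2)\big].$$

The four terms of (15) are therefore
$$\tfrac43m-\tfrac8{15}m^2,\qquad\tfrac8{15}m^2+\tfrac{26}3m-2\zeta(3)-4m(\log2\pi-\gamma_E),$$
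$$-4m+4\zeta(3),\qquad4m(1-\gamma_E)+4\zeta'(2).$$
Their sum is $10m-4m\log2\pi+2\zeta(3)+4\zeta'(2)=\sigma^2$. ∎

## 6. Finite horizon and proof of Theorem 3

Use the times $t_i,\tau_i$ for $u=0$. Let $\Omega_+$ be the event that $W$ has no fall of size $1$ during $[0,\tau_1]$. It depends only on the path on $[0,t_1]$. Up to a null set, the map $W\mapsto-W$ exchanges $\Omega_+$ with its complement, and this map preserves $\mathcal E_T$. We may therefore condition on $\Omega_+$ without changing the law of $\mathcal E_T$, and we do so whenever we use this decomposition.

Then $\tau_1$ is the first time the range of $W$ equals $1$. By [I],
$$\mathbb Ee^{-\lambda\tau_1}=\cosh^{-2}\sqrt{\lambda/2},\qquad\lambda>0.\tag{16}$$

Let $n(T)=\#\{i\ge1:\tau_i\le T\}$. Suppose $n(T)=n\ge1$. Let $t_*$ be the time of the maximum of $W$ on $[\tau_n,T]$ if $n$ is odd, and of the minimum if $n$ is even. Cutting $[0,T]$ at $t_1,\dots,t_n,t_*$ gives an initial piece, $n$ alternating slopes, and a final piece. Record their increment paths. Change the sign of each descent, and also of the final piece if $n$ is even.

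**Lemma 10.** Under $dT\otimes\mathbb P$ restricted to $\{n(T)=n\}$, these pieces have joint measure $\mathsf S\otimes\mathsf Q^{\otimes n}\otimes\mathsf R$. Here $\mathsf Q$ is the law of a $0$-ascent, and $\mathsf S,\mathsf R$ do not depend on $n$.

*Proof.* Let $\mathsf S$ be the law of the initial piece. By the independence recalled in Section 2 and the strong Markov property, it suffices to examine the Brownian motion started at $\tau_n$. By symmetry take $n$ odd.

Let $\mathbf n$ be Itô's measure of its excursions below the running maximum, with that maximum as local time. Let $\mathsf P_y$ be the law of the path up to the hitting time of level $y$, restricted to the event that no excursion has yet reached depth $1$. Put $\mathsf P=\int_0^\infty\mathsf P_y\,dy$.

By the compensation formula, the path on $[\tau_n,t_{n+1}]$ has law $\mathbf n(\text{depth}\ge1)\,\mathsf P=\mathsf P$. By the same formula, after integration over $T\in[\tau_n,\tau_{n+1})$, the paths on $[\tau_n,t_*]$ and $[t_*,T]$ have joint measure $\mathsf P\otimes\mathsf R$, where
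$$\mathsf R(\cdot)=\int_0^\infty\mathbf n\Big(e|_{[0,t]}\in\cdot\,;\ t<\text{lifetime},\ \sup_{[0,t]}|e|<1\Big)dt.$$
So the last slope also has law $\mathsf Q$, and the measure factorizes as claimed. ∎

Put $a_n(T)=\mathbb E[e^{\theta\mathcal E_T};n(T)=n]$ and $\hat a_n=\int_0^\infty e^{-\lambda T}a_n(T)\,dT$.

If $n\ge2$, Lemma 5 shows that for any end conditions the minimizer agrees with the concatenated strings on $[t_2,t_n]$. Its energy on $[0,t_2]$ is then a function of the first two pieces. Its energy on $[t_n,T]$ is a function of the last two pieces. Neither function depends on $n$. Hence
$$\hat a_n=\hat a_2\,F(\theta,\lambda)^{n-2},\qquad n\ge2.\tag{17}$$
This also holds for complex parameters when the integrals converge absolutely.

**Proof of Theorem 3.** If $n(T)=0$, then $\mathcal E^f_T=0$. Otherwise, extend the concatenated strings by constants to $[0,t_1]$ and $[t_*,T]$. This function is admissible, by the definitions of $\Omega_+$ and $t_*$. By Lemma 4, $\mathcal E^f_T$ is therefore the sum of the energies of the $n(T)$ slopes. Lemma 10 gives $\hat a_n=c(\lambda)F^n$ for $n\ge1$, where $c$ is the Laplace transform of a positive measure and does not depend on $\theta$.

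Take $\theta=0$ and $\lambda>0$. Then (16) gives
$$\hat a_0=\frac{\tanh^2\sqrt{\lambda/2}}\lambda,\qquad\frac{c(\lambda)}{\cosh\sqrt{2\lambda}-1}=\sum_{n\ge1}\hat a_n=\frac1{\lambda\cosh^2\sqrt{\lambda/2}}.$$
Thus $c=2\hat a_0$. By Landau's theorem, the formulas for $\hat a_0$ and $c$ hold for all $\lambda>-\pi^2/2$. For such $\lambda$,
$$\int_0^\infty e^{-\lambda T}\mathbb Ee^{\theta\mathcal E^f_T}dT=\frac{\tanh^2\sqrt{\lambda/2}}\lambda\Big(1+2\sum_{n\ge1}F(\theta,\lambda)^n\Big).\tag{18}$$
This is finite exactly when $\lambda>\Lambda(\theta)$. Theorem 7 identifies $F$ with $Y(0)$. ∎

## 7. Proof of Theorem 2

The assertions about $\kappa$ are in Proposition 8. Fix $\theta<1/2$.

**Free ends.** The energy $\mathcal E_T^f$ is nondecreasing in $T$. It is at least the sum of the independent free-end energies of two complementary subintervals. So $\log\mathbb Ee^{\theta\mathcal E_T^f}$ is monotone in $T$, superadditive for $\theta\ge0$, and subadditive for $\theta\le0$. It is finite by (18). By Fekete's lemma its ratio to $T$ has a limit. This limit is the abscissa of convergence of (18), which is $\Lambda(\theta)$.

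**Other end conditions.** We change the width of the tube, as in [LS, Section 2.3]. Fix $\delta\in(0,\frac12)$ and take a free-end minimizer of radius $\frac12-\delta$ on $[1,T-1]$. Extend it to $[0,1]$ by $h_0(t)+\rho t$, where $h_0$ attains $I^0_W(1,\delta)$ and $|\rho|\le\frac12-\delta$ is chosen for continuity. Do the same, with time reversed, on $[T-1,T]$. This gives
$$\mathcal E^f_T\le\mathcal E_T\le X+\tilde{\mathcal E}+X'.$$
The three terms on the right are independent, with
$$\tilde{\mathcal E}\overset d=\mathcal E^f_{(T-2)/(1-2\delta)^2},\qquad X\overset d=X'\overset d=\big(I^0_W(1,\delta)+\tfrac12\big)^2.$$
By [LS, Section 2.4], $I_W^0(1,\delta)$ exceeds its median by $x$ with probability at most $e^{-x^2/2}$. Hence $0<\mathbb Ee^{\theta X}<\infty$. All limit points of $T^{-1}\log\mathbb Ee^{\theta\mathcal E_T}$ thus lie between $\Lambda(\theta)$ and $\Lambda(\theta)/(1-2\delta)^2$. Let $\delta\to0$.

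**The large deviation principle.** We use the Gärtner–Ellis argument [DZ, Section 2.3]. The exponential Chebyshev inequality on each side of $m$ gives the upper bound.

By (7) and convexity, every $x>0$ equals $\Lambda'(\theta)$ for some $\theta<1/2$. Under the law tilted by $e^{\theta\mathcal E_T}$, Chebyshev's inequality and the differentiability of $\Lambda$ give $\mathcal E_T/T\to x$ in probability. Undoing the tilt gives the lower bound at $x$, with rate $\theta x-\Lambda(\theta)=J(x)$. The lower bound at $0$ follows from $J(0+)=J(0)=\pi^2/2$, which we verify next.

**Asymptotics of $J$.** We have $J(0)=-\inf\Lambda=\pi^2/2$. By (7), as $x\downarrow0$,
$$\frac{\pi^2}2-J(x)=\inf_{t>0}\Big(tx+\Lambda(-t)+\frac{\pi^2}2\Big)\sim\inf_{t>0}\big(tx+\pi^2(4t)^{-1/3}\big)=\Big(\frac{4\pi^2}3\Big)^{3/4}x^{1/4}.$$
As $x\to\infty$,
$$J(x)-\frac x2=-\inf_{\theta<1/2}\big((\tfrac12-\theta)x+\Lambda(\theta)\big)\to-\Lambda(\tfrac12-)=-s_*.\qquad∎$$

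## 8. Proof of Theorem 1

By (1) we may take $r=\frac12$. We first show that there are $\theta_0,\gamma>0$ and an analytic function $H$ with $H(0)=1$ such that
$$\mathbb Ee^{\theta\mathcal E_T}=H(\theta)e^{T\Lambda(\theta)}+O(e^{-\gamma T}),\qquad|\Lambda(\theta)|<\gamma/2,\tag{19}$$
uniformly over complex $|\theta|\le\theta_0$.

**Paths with few slopes.** The time $\tau_4$ has an exponential moment. Choose $\gamma\le\frac14$ with $\mathbb P(n(T)\le3)\le Ce^{-5\gamma T}$. Then choose $\theta_0$ so small that
$$\mathbb Ee^{2\theta_0\xi+2\gamma\ell}<\infty,\qquad\mathbb Ee^{2\theta_0\mathcal E_T}\le Ce^{\gamma T}\quad(T>0).$$
The first condition can be met by Cauchy–Schwarz, since $\mathbb Ee^\ell<\infty$ and $F$ is finite near $(0,0)$. The second can be met by Theorem 2, since $\mathcal E_T$ is stochastically increasing in $T$ by (1).

By Cauchy–Schwarz, $|a_n(T)|\le Ce^{-2\gamma T}$ for $n\le3$. In particular, $\hat a_2$ is analytic and bounded on $\operatorname{Re}\lambda\ge-\gamma$.

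**The pole.** In this half-plane $F(0,\lambda)=1/\cosh\sqrt{2\lambda}$ tends to $0$ at infinity. The only zero of $1-F(0,\lambda)$ there is a simple zero at $0$. Also
$$|F(\theta,\lambda)-F(0,\lambda)|\le\mathbb E\big[e^{\gamma\ell}(e^{|\theta|\xi}-1)\big]\to0\quad(\theta\to0).$$
After decreasing $\theta_0$, Rouché's theorem shows that $1-F(\theta,\cdot)$ has exactly one zero in $|\lambda|<\gamma/2$. This zero is simple and is the analytic continuation of $\Lambda(\theta)$. On the rest of the half-plane, $|1-F|$ is uniformly bounded below. We may also assume $|F|<1$ for $\operatorname{Re}\lambda\ge\gamma$.

**Inversion.** By (17), the Laplace transform of $\sum_{n\ge4}a_n$ on $\operatorname{Re}\lambda=\gamma$ is
$$\frac{\hat a_2F^2}{1-F}.\tag{20}$$
The variable $\ell$ has a bounded density $f$, since its characteristic function is integrable. The function $F(\theta,\cdot)$ is the Laplace transform of $f_\theta(t)=f(t)\,\mathbb E[e^{\theta\xi}\mid\ell=t]$, and
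$$\int_0^\infty e^{2\gamma t}|f_\theta(t)|^2dt\le\|f\|_\infty\,\mathbb Ee^{2\theta_0\xi+2\gamma\ell}.$$
By Plancherel's theorem, (20) has bounded $L^1$ norm on the lines $\operatorname{Re}\lambda=\pm\gamma$, uniformly in $\theta$. By the Riemann–Lebesgue lemma, it tends to $0$ uniformly between these lines as $|\operatorname{Im}\lambda|\to\infty$.

Invert on the right line and move the contour to the left one. This gives (19) for almost every $T$, with $H=-\hat a_2/\partial_\lambda F$ evaluated at $(\theta,\Lambda(\theta))$. Taking $\theta=0$ and $T\to\infty$ shows $H(0)=1$.

The function $r\mapsto I(1,r)$ is finite, nonincreasing and convex, hence continuous. So $\mathbb Ee^{\theta\mathcal E_T}$ is continuous in $T$, by (1) and dominated convergence. Thus (19) holds for every $T$.

**Conclusion.** On a smaller disc and for large $T$, (19) gives
$$\log\mathbb Ee^{\theta\mathcal E_T}=T\Lambda(\theta)+\log H(\theta)+O(e^{-\gamma T/2}),\tag{21}$$
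where the error is analytic and vanishes at $\theta=0$. Cauchy's formula and Proposition 9 give (a).

For (b) we argue as in Hwang's quasi-powers theorem [H]. By (21), for $|t|\le c\sqrt T$,
$$\log\mathbb E\exp\Big(it\,\frac{\mathcal E_T-mT}{\sigma\sqrt T}\Big)=-\frac{t^2}2+O\Big(\frac{|t|+|t|^3}{\sqrt T}\Big).$$
If $c$ is small, this characteristic function differs from $e^{-t^2/2}$ by at most $CT^{-1/2}(|t|+|t|^3)e^{-t^2/4}$ on that range. Esseen's smoothing inequality gives (b).

Finally,
$$\sqrt{\mathcal E_T}-\sqrt{mT}=\frac{(\mathcal E_T-mT)/\sqrt T}{\sqrt{\mathcal E_T/T}+\sqrt m}.$$
By (b), this converges in law to a centred normal variable of variance $\sigma^2/(4m)=3\sigma^2/(2\pi^2)$. Its absolute value is at most $|\mathcal E_T-mT|/\sqrt{mT}$, and by (a) each moment of the latter stays bounded. This proves (c). ∎
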